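# The exact range of bilinear operators of type (1,1) with a factor in bmo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias and Rodríguez-López gave two endpoint estimates, with targets of logarithmic smoothness, for operators of paraproduct type with symbols in $BS^m_{1,1}$. We determine the optimal form of both. For the first we identify the exact range. It is strictly smaller than the known target, and each of its elements is a single paraproduct. For the second we give necessary and sufficient conditions on the weights, for all exponents. For $p<\infty$ these weaken the known Hardy condition. For $p=\infty$ they correct it.

## 1. Introduction

### 1.1. Notation

Fix a smooth radial $\varphi_0$ on $\mathbb R^n$ with $\varphi_0=1$ for $|\xi|\le1$ and $\varphi_0=0$ for $|\xi|\ge3/2$. Put $S_j=\varphi_0(2^{-j}D)$ for $j\in\mathbb Z$, $\Delta_0=S_0$, and $\Delta_j=\varphi_j(D)=S_j-S_{j-1}$ for $j\ge1$. Let $\mathcal D_j$ be the dyadic cubes of side $2^{-j}$, and $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. Write $j_P=j$ if $P\in\mathcal D_j$, and $\langle\cdot\rangle_P$ for the average over $P$.

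Let $0<p,q\le\infty$. We call $p=\infty>q$ the *Carleson case*. For a sequence of functions $F=(F_j)_{j\ge0}$ put $\mathcal GF(x)=\|(F_j(x))\|_{\ell^q}$, except in the Carleson case, where
$$\mathcal GF(x)=\sup_{x\in P\in\mathcal D}c_P(F),\qquad c_P(F)=\Big\langle\sum_{j\ge j_P}|F_j|^q\Big\rangle_P^{1/q}.$$
For a sequence $\omega$ of positive numbers or functions, set
$$\|F\|_{p,q}=\|\mathcal GF\|_{L^p},\qquad \mathcal G^sh=\mathcal G\big((2^{js}\Delta_jh)_j\big),\qquad \|h\|_{F^{s,\omega}_{p,q}}=\|(2^{js}\omega_j\Delta_jh)\|_{p,q}.$$
For $\omega=1$ this is the Triebel–Lizorkin space $F^s_{p,q}$, and $F^s_{\infty,\infty}=B^s_{\infty,\infty}$. We use the standard facts [20] that these spaces are complete, that $\langle D\rangle^m:F^{s+m}_{p,q}\to F^s_{p,q}$ is an isomorphism, and that $F^0_{\infty,2}=\mathrm{bmo}$. Put $\tau_{p,q}=n(1/\min(1,p,q)-1)$.

For a nondecreasing sequence $w_j\ge1$ define
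$$\|g\|_{X_w}=\|g\|_{\mathrm{BMO}}+\sup_{P\in\mathcal D}\langle|g|\rangle_P/w_{j_P}.$$
Since $S_jg-\langle g\rangle_P=O(\|g\|_{\mathrm{BMO}})$ on $P\in\mathcal D_j$, this is the space of [2, 19] with $w_j=w(2^{-j})$. It is $L^\infty$ for $w_j=1$ and $\mathrm{bmo}$ for $w_j=1+j$.

A positive sequence $u$ is *moderate* if $u_j\approx u_k$ for $j\le k\le2j+1$. The admissible weights of [2] give the monotone moderate sequences.

The class $BS^m_{1,1}$ and its operators are defined by
$$|\partial_x^\alpha\partial_{\xi,\eta}^\beta\sigma|\lesssim_{\alpha,\beta}(1+|\xi|+|\eta|)^{m+|\alpha|-|\beta|},\qquad T_\sigma(f,g)(x)=\iint\sigma(x,\xi,\eta)\hat f(\xi)\hat g(\eta)e^{ix\cdot(\xi+\eta)}\frac{d\xi\,d\eta}{(2\pi)^{2n}}.$$
Let $\mathcal P^m$ consist of those $\sigma\in BS^m_{1,1}$ supported where $|\eta|\lesssim1+|\xi|$. For non-Schwartz arguments, $T_\sigma$ is defined by the series in Lemma 3.

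The class $\mathcal P^m$ contains the *elementary symbols* $\sum_j\mathtt m_j(x)\psi_j(\xi)\phi_j(\eta)$ of [2]. One of these is the symbol of the paraproduct
$$\Pi_m(f,g)=\sum_{j\ge0}\Delta_j\langle D\rangle^mf\cdot S_{j-5}g,\qquad \Pi=\Pi_0 .$$

### 1.2. Previously known results

For $s>\tau_{p,q}$, estimates with $g\in L^\infty$ and target $F^s_{p,q}$ are due to Koezuka–Tomita [15] and Park [18], following Bényi–Torres [5]. To my knowledge, the best result with $L^\infty$ enlarged to $X_w$ is the main theorem of Arias and Rodríguez-López [2, Theorem 3.1], which builds on [1, 19]. For elementary symbols, admissible weights and $s>\tau_{p,q}$, it states:

**(I)** $T_\sigma:F^{s+m}_{p,q}\times X_w\to F^{s,1/w}_{p,q}$ for $0<p,q\le\infty$.

**(II)** $T_\sigma:B^{s+m}_{\infty,\infty}\times F^{0,v}_{p,q}\to F^{s,u}_{p,q}$ for $0<p\le\infty$, $1<q<\infty$ and $u=1/w$, provided $(H_{q'})$ holds.

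Here $(H_\rho)$ is the condition
$$\sup_{\ell\ge0}\,U_\ell\,\|(1/v_k)_{k\le\ell}\|_{\ell^\rho}<\infty,\qquad U_\ell:=\|(u_j)_{j\ge\ell}\|_{\ell^q}.\tag{$H_\rho$}$$
The sequel [3] applies (I), with the same target, to critical Sobolev spaces.

For products of a function in the Hardy space $H^1$ or $h^1$ with one in its dual, targets of Orlicz type are known [6, 7, 21], and their sharpness has been studied through dual spaces [21]. Exact factorizations are known for holomorphic functions of one variable [7, 8].

### 1.3. New results

Let $\mathcal W_w$ be the convex set of measurable $\Gamma\ge0$ such that $\langle e^\Gamma\rangle_P\le e^{w_{j_P}}$ for all $P\in\mathcal D$. Define $\mathcal R^s_{p,q}(w)\subset\mathcal S'$ by the quasi-norm
$$\|h\|_{\mathcal R^s_{p,q}(w)}=\inf\big\{\|F\|_{L^p}:\ \mathcal G^sh\le F\,\Gamma\text{ a.e. for some }\Gamma\in\mathcal W_w\big\}.$$

**Theorem A.** *Let $0<p,q\le\infty$ and $s,m\in\mathbb R$, and let $w\ge1$ be any nondecreasing sequence. Write $\mathcal R=\mathcal R^s_{p,q}(w)$.*

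*(a) If $s>\tau_{p,q}$ and $\sigma\in\mathcal P^m$, then*
$$\|T_\sigma(f,g)\|_{\mathcal R}\lesssim\|f\|_{F^{s+m}_{p,q}}\|g\|_{X_w}.$$
*For $\Pi_m$ this holds for every $s\in\mathbb R$.*

*(b) Every $h\in\mathcal R$ equals $\Pi_m(f,g)$ for some $f,g$ with $\|f\|_{F^{s+m}_{p,q}}\|g\|_{X_w}\lesssim\|h\|_{\mathcal R}$.*

*(c) $\mathcal R\hookrightarrow F^{s,1/w}_{p,q}$, and the inclusion is strict whenever $w$ is unbounded.*

*(d) For $w_j=1+j$, that is, for $X_w=\mathrm{bmo}$,*
$$\|h\|_{\mathcal R}\approx\Bigg(\sum_{P\in\mathcal D_0}\int_0^1\bigg(\frac{(\mathcal G^sh)^\downarrow_P(t)}{\log(e/t)}\bigg)^pdt\Bigg)^{1/p},$$
*with suprema if $p=\infty$. Here $G^\downarrow_P$ is the decreasing rearrangement of $G|_P$.*

Thus (a) strictly improves (I) for every unbounded $w$, and by (b) no smaller target is possible. By (d), a bmo factor costs one logarithm of local integrability and no smoothness.

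**Corollary.** *If $\sigma\in BS^m_{1,1}$ and $s>\tau_{p,q}$, then*
$$\|T_\sigma(f,g)\|_{\mathcal R^s_{p,q}(w)}\lesssim\|f\|_{F^{s+m}_{p,q}}\|g\|_{X_w}+\|f\|_{X_w}\|g\|_{F^{s+m}_{p,q}}.$$

Indeed, $\sigma\varphi_0(\eta/\langle\xi\rangle)\in\mathcal P^m$, and the rest of $\sigma$ lies in $\mathcal P^m$ after $\xi$ and $\eta$ are exchanged. The corollary includes the pointwise product, and it sharpens the corresponding estimates in [2, 3].

Let $\varepsilon_k$ denote independent fair signs.

**Theorem B.** *Let $0<p,q,r\le\infty$, $m\in\mathbb R$ and $s>\tau_{p,q}$, and let $u,v$ be moderate. The estimate*
$$\|T_\sigma(f,g)\|_{F^{s,u}_{p,q}}\lesssim\|f\|_{B^{s+m}_{\infty,\infty}}\|g\|_{F^{0,v}_{p,r}}\tag{1}$$
*holds for every $\sigma\in\mathcal P^m$ if and only if the following condition holds.*

*(i) If $p<\infty$ and $\min(q,r)<\infty$: for all sequences $a_k\ge0$,*
$$\Big\|\Big(u_j\big(\textstyle\sum_{k\le j}a_k^2\big)^{1/2}\Big)_j\Big\|_{\ell^q}\lesssim\|(v_ka_k)\|_{\ell^r}.\tag{Q}$$

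*(ii) If $p<\infty$ and $q=r=\infty$: $\ \mathbb E\sup_ju_j\big|\sum_{k\le j}\varepsilon_k/v_k\big|<\infty$.*

*(iii) If $p=\infty$: $(H_1)$.*

*The condition is already necessary for $\Pi_m$ acting on Schwartz functions. When $r\le q$, (Q) is equivalent to $(H_\rho)$ with $1/\rho=\max(0,\frac12-\frac1r)$.*

For example, take $1<q=r<\infty$, $v=1$ and $u_j=(1+j)^{-\alpha}$.

| Case | Hypothesis of (II) | Exact condition |
|---|---|---|
| $p<\infty,\ q\le2$ | $\alpha\ge1$ | $\alpha>1/q$ |
| $p<\infty,\ q>2$ | $\alpha\ge1$ | $\alpha\ge1/2$ |
| $p=\infty$ | $\alpha\ge1$ | $\alpha\ge1+1/q$ |

The last row shows that (II) is false as stated for $p=\infty$. The proof in [2] applies Hardy's inequality to a sum truncated at the scale of a cube, which omits the lower frequencies of $g$.

In case (ii) with $v=1$, the law of the iterated logarithm shows that $u_j=(1+j)^{-1/2}$ fails, although it satisfies (Q). So this case is a true exception.

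**Sources of the methods.** The Coifman–Rochberg theorem [12] is used to build the BMO factor, as in [7, 8]. The approximate inverse of a paraproduct comes from Bony's calculus [9]. The passage to martingales on shifted grids follows Chang–Wilson–Wolff [11], and the good-$\lambda$ method is that of Burkholder and Gundy [10].

## 2. Reduction to sequences

Put $\kappa_{j,L}(x)=2^{jn}(1+2^j|x|)^{-L}$ and $\kappa_j=\kappa_{j,n+1}$. The *spectrum* of a distribution is the support of its Fourier transform.

A sequence $\omega$ of positive measurable functions is *slow* if, for some $L_1$,
$$\omega_\ell(x)\lesssim\omega_j(y)(1+|j-\ell|)^{L_1}(1+2^\ell|x-y|)^{L_1}.\tag{2}$$
Moderate sequences are slow. A sequence $A$ of nonnegative functions is *regular* if $A_j(y)\lesssim A_j(x)(1+2^j|x-y|)^L$ for some $L$. Slow sequences, their reciprocals, and products of regular sequences are regular. Constants in this section depend on $\omega$ and $A$ only through the constants in these definitions.

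The Peetre maximal functions
$$F_j^*(x)=\sup_y|F_j(y)|(1+2^j|x-y|)^{-L_0}$$
form a regular sequence. Here $L_0$ is fixed and sufficiently large. We write $\Delta_j^*f$ and $S_j^*g$ accordingly. Note also that $\|\cdot\|_{p,q}^t$ is subadditive for $t\le\min(1,p,q)$.

We use the following standard inequality [13, Appendix A]. If $F\in\mathcal S'$ has spectrum in $\{|\xi|\le2^{j+1}\}$, $t>0$ and $L\ge n+1$, then
$$|F|^t\lesssim\kappa_{j,L}*|F|^t.\tag{3}$$

**Lemma 1.** *Let $0<t<\min(1,p,q)$.*

*(a) $\|((\kappa_j*|B_j|^t)^{1/t})\|_{p,q}\lesssim\|B\|_{p,q}$.*

*(b) If $B$ is regular, then $\|B_j\|_\infty\lesssim2^{jn/p}\|B\|_{p,q}$. Moreover $\|(B_{j+i})_j\|_{p,q}\lesssim(1+|i|)^{1/q}\|B\|_{p,q}$ for $i\in\mathbb Z$, where $B_j=0$ for $j<0$.*

*(c) If $\omega$ is slow and $F_j$ has spectrum in $\{|\xi|\le2^{j+1}\}$, then $\|\omega F^*\|_{p,q}\lesssim\|\omega F\|_{p,q}$.*

*Proof.* (a) Outside the Carleson case this follows from the Fefferman–Stein maximal inequality on $L^{p/t}(\ell^{q/t})$. In the Carleson case, Jensen's inequality gives $(\kappa_j*|B_j|^t)^{q/t}\lesssim\kappa_j*|B_j|^q$. For $j\ge j_P$ and $\nu\in\mathbb Z^n$, we have $\kappa_j*1_P\lesssim(1+|\nu|)^{-n-1}$ on $P+2^{-j_P}\nu$. Integrate over $P$ and sum in $j$ and $\nu$.

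(b) The first bound holds because $B_j$ is comparable to a constant on each cube of $\mathcal D_j$. The second is trivial except in the Carleson case with $i<0$. There the at most $|i|$ additional terms are controlled by the first bound.

(c) Take $L_0\ge L_1+(n+1)/t$. By (3), $(F_j^*)^t\lesssim\kappa_{j,L_0t}*|F_j|^t$. By (2), $(\omega_jF_j^*)^t\lesssim\kappa_j*|\omega_jF_j|^t$. Apply (a). ∎

**Lemma 2.** *Let $\omega$ be slow and $A$ regular, with $\|\omega A\|_{p,q}<\infty$. Let $H_j$ be smooth functions satisfying one of the following:*

*(i) $s>\tau_{p,q}$, and $|\partial^\alpha H_j|\le2^{j(|\alpha|-s)}A_j$ for $|\alpha|\le N$, where $N>s$ is an integer;*

*(ii) $s\in\mathbb R$, $|H_j|\le2^{-js}A_j$, and $H_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+1}\}$ (in $\{|\xi|\le2\}$ if $j=0$).*

*Then $h=\sum_jH_j$ converges in $\mathcal S'$, and $\|h\|_{F^{s,\omega}_{p,q}}\lesssim\|\omega A\|_{p,q}$.*

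*Proof.* Choose $t<\min(1,p,q)$, with $s>n(1/t-1)$ in case (i). Put $L=n+1+L_1t$. We claim that for some $\delta>0$,
$$2^{\ell s}|\Delta_\ell H_j|\lesssim2^{-\delta|j-\ell|}(\kappa_{\ell,L}*A_j^t)^{1/t}.\tag{4}$$

By regularity, $A_j^t\lesssim\kappa_{\ell,L}*A_j^t$ when $j\le\ell+2$. In case (ii), $\Delta_\ell H_j=0$ for $|j-\ell|>2$, and otherwise $|\Delta_\ell H_j|\lesssim2^{-js}A_j$. This proves (4) in that case.

In case (i) with $j<\ell$, Taylor's formula and the vanishing moments of the kernel of $\Delta_\ell$ give $|\Delta_\ell H_j|\lesssim2^{-(\ell-j)N}2^{-js}A_j$, which suffices.

In case (i) with $j\ge\ell$, we have $|\Delta_\ell H_j|\lesssim2^{-js}\kappa_{\ell,L/t}*A_j$. The function $\Psi(y)=A_j(y)(1+2^\ell|x-y|)^{-L/t}$ is comparable to a constant on each cube of $\mathcal D_j$. Since $t\le1$, it follows that $(2^{jn}\int\Psi)^t\lesssim2^{jn}\int\Psi^t$. Equivalently,
$$\kappa_{\ell,L/t}*A_j\lesssim2^{(j-\ell)n(1/t-1)}(\kappa_{\ell,L}*A_j^t)^{1/t}.\tag{5}$$
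This completes the proof of (4).

With $B=\omega A$, (2) and (4) give
$$2^{\ell s}\omega_\ell|\Delta_\ell H_{\ell+i}|\lesssim2^{-\delta|i|}(1+|i|)^{L_1}(\kappa_\ell*B_{\ell+i}^t)^{1/t}.$$
Apply Lemma 1(a),(b) for each $i$, and sum the $t$-th powers of the quasi-norms. This gives the asserted bound, once convergence is known.

In case (i), the same summation using (5) with $\ell=0$ shows that $\kappa_{0,L/t}*\sum_j2^{-js}A_j$ is finite almost everywhere. Hence $\sum H_j$ converges in $L^1((1+|y|)^{-L/t}dy)$. In case (ii), Lemma 1(b) and (2) give $|H_j(y)|\le C2^{Cj}(1+|y|)^{L_1}$. Together with the annular spectra, this gives convergence in $\mathcal S'$. ∎

Let $\sigma\in\mathcal P^m$, and put $\sigma_j=\sigma\cdot(\varphi_{j-1}+\varphi_j+\varphi_{j+1})(\xi)$, with $\varphi_{-1}=0$. On the support of $\sigma_j$ we have $1+|\xi|+|\eta|\approx2^j$ and $|\eta|\le2^{j+c}$, for a fixed integer $c\ge0$. Let $K_j(x,y,z)$ be the inverse Fourier transform of $\sigma_j$ in $(\xi,\eta)$. For $f,g\in\mathcal S'$ put
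$$H_j(x)=\iint K_j(x,x-y,x-z)\,\Delta_jf(y)\,S_{j+c}g(z)\,dy\,dz.$$
For Schwartz functions $T_\sigma(f,g)=\sum_jH_j$, and we take this as the definition in general. For $\Pi_m$ it is a regrouping of the defining series.

**Lemma 3.** *If $s>\tau_{p,q}$ and $\omega$ is slow, then*
$$\|T_\sigma(f,g)\|_{F^{s,\omega}_{p,q}}\lesssim\big\|\big(\omega_j2^{j(s+m)}\Delta_j^*f\cdot S_{j+c}^*g\big)\big\|_{p,q}.$$
*The series converges in $\mathcal S'$ whenever the right side is finite.*

*Proof.* Integration by parts gives, for all $\alpha$ and $L$,
$$|\partial^\alpha_{x,y,z}K_j|\lesssim2^{j(m+2n+|\alpha|)}(1+2^j|y|+2^j|z|)^{-L}.$$
Hence $|\partial^\alpha H_j|\lesssim2^{j(m+|\alpha|)}\Delta_j^*f\cdot S^*_{j+c}g$. Apply Lemma 2(i). ∎

## 3. Proof of Theorem A

### 3.1. Two lemmas on BMO

Given $g$, put $\gamma_P=1+\langle|g|\rangle_P$ and $\gamma_j=\sum_{P\in\mathcal D_j}\gamma_P1_P$.

**Lemma 4.** *Let $\|g\|_{\mathrm{BMO}}\le1$. The following hold with constants independent of $g$.*

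*(a) The sequence $1/\gamma$ is slow, with $L_1=1$.*

*(b) For $x\in P\in\mathcal D_j$,*
$$\int\kappa_j(x-y)|g(y)-\langle g\rangle_P|^2dy\lesssim1.$$
*Consequently $\kappa_j*|g|\lesssim\gamma_j$. For each fixed $c\in\mathbb Z$ we also have $|S_{j+c}g(x)-\langle g\rangle_P|\lesssim1$ and $S^*_{j+c}g\lesssim\gamma_j$.*

*(c) There is $c_0>0$ such that on each $P\in\mathcal D$ we have $\sup_{j\ge j_P}\gamma_j\le\gamma_P+m_P$, for a function $m_P\ge0$ with $\langle e^{c_0m_P}\rangle_P\lesssim1$.*

*Proof.* (a) The averages of $|g|$ over adjacent cubes of equal size, or over a cube and its parent, differ by $O(1)$. Thus
$$\gamma_j(y)\le\gamma_\ell(x)+C(1+|j-\ell|+2^\ell|x-y|).$$
Since $\gamma_\ell\ge1$, (2) follows for $1/\gamma$.

(b) By John–Nirenberg, $\langle|g-\langle g\rangle_P|^2\rangle_{2^iP}\lesssim(1+i)^2$. Sum over $i\ge0$ with weights $2^{-i}$. The consequences follow because the kernel of $S_{j+c}$ is $O(\kappa_j)$ with integral $1$, and $\gamma$ is regular.

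(c) Let $M_P$ be the dyadic maximal operator on $P$, and take $m_P=M_P(g-\langle g\rangle_P)$. By Jensen's inequality, $e^{c_0m_P}\le(M_Pe^{c_0|g-\langle g\rangle_P|/2})^2$. Use the $L^2$ bound for $M_P$ and John–Nirenberg. ∎

**Lemma 5.** *For each $\Gamma\in\mathcal W_w$ there is $b\ge0$ with $\Gamma\lesssim b$, $\|b\|_{\mathrm{BMO}}\le1$ and $\|b\|_{X_w}\lesssim1$.*

*Proof.* Let $M$ be the Hardy–Littlewood maximal operator over cubes. A cube of side at least $2^{-j}$ is covered by cubes of $\mathcal D_j$ whose total measure is at most $3^n$ times its own. So on $P\in\mathcal D_j$,
$$M(e^\Gamma)\le M(1_{3P}e^\Gamma)+3^ne^{w_j}.$$
Kolmogorov's inequality gives $\langle M(e^\Gamma)^{1/2}\rangle_P\lesssim e^{w_j/2}$. By Jensen's inequality, $\langle\log M(e^\Gamma)\rangle_P\le w_j+C$.

The Coifman–Rochberg theorem [12] states that $\|\log M\phi\|_{\mathrm{BMO}}\le C_n$ whenever $0<M\phi<\infty$ a.e. Take $b=C_n^{-1}\log M(e^\Gamma)$, which satisfies $b\ge\Gamma/C_n$. ∎

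### 3.2. Proof of (a)

Let $\|g\|_{X_w}=1$ and $h=T_\sigma(f,g)$. Apply Lemma 3 with $\omega=1/\gamma$, then Lemmas 4(b) and 1(c). The sequence $B_j=2^{js}\Delta_jh/\gamma_j$ then satisfies
$$\|B\|_{p,q}\lesssim\|f\|_{F^{s+m}_{p,q}}.\tag{6}$$
For $\Pi_m$ and arbitrary $s$, (6) follows instead from Lemma 2(ii), with $A_j=C2^{js}\gamma_j\Delta_j^*\langle D\rangle^mf$.

Put $\bar\gamma=\sup_j\gamma_j$. Since $w$ is nondecreasing, Lemma 4(c) gives $\bar\gamma\le2w_{j_P}+m_P$ on $P$. Thus $\langle e^{c_0\bar\gamma}\rangle_P\le e^{Cw_{j_P}}$ for some $C\ge1$. By Jensen's inequality, $c_0\bar\gamma/C\in\mathcal W_w$.

Outside the Carleson case we have $\mathcal G^sh\le\bar\gamma\,\mathcal GB$, and (a) follows from (6).

In the Carleson case put $\mu_Q=\int_Q|B_{j_Q}|^q$. Then $\sum_{Q\subset R}\mu_Q\le\|B\|_{\infty,q}^q|R|$ for $R\in\mathcal D$. Applying this to the maximal cubes $R\subset P$ with $\gamma_R>\lambda$ gives
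$$\sum_{Q\subset P,\ \gamma_Q>\lambda}\mu_Q\le\|B\|_{\infty,q}^q\,|\{x\in P:\gamma_P+m_P(x)>\lambda\}|.$$
Integrate against $q\lambda^{q-1}d\lambda$ and use Lemma 4(c). This gives $c_P(\gamma B)\lesssim\gamma_P\|B\|_{\infty,q}$. Hence $\mathcal G^sh\lesssim\bar\gamma\,\|B\|_{\infty,q}$, and (a) follows again. ∎

### 3.3. Proof of (b)

By lifting we may take $m=0$. Suppose $\mathcal G^sh\le F\Gamma$ with $0\le F\in L^p$ and $\Gamma\in\mathcal W_w$. Take $b$ from Lemma 5 and put
$$g=K+b,$$
where $K\ge1$ will be chosen later. Let $\gamma$ be associated with $g$, and put $Y=F^{s,1/\gamma}_{p,q}$. Since $\|g\|_{\mathrm{BMO}}\le1$, all constants in Steps 1 and 2 are independent of $K$.

**Step 1: $\|h\|_Y\lesssim\|F\|_{L^p}$.**

Outside the Carleson case, choose $t$ with $0<2t<\min(1,p,q)$. By (3), Cauchy–Schwarz, Jensen's inequality and Lemma 4(b),
$$|\Delta_jh|^t\lesssim(\kappa_j*|\Delta_jh/g|^{2t})^{1/2}(\kappa_j*g^{2t})^{1/2}\lesssim\gamma_j^t\,(\kappa_j*|\Delta_jh/g|^{2t})^{1/2}.$$
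Lemma 1(a) gives $\|h\|_Y\lesssim\|\mathcal G^sh/g\|_{L^p}\lesssim\|F\|_{L^p}$.

In the Carleson case, the number $c_P((2^{js}\Delta_jh)_j)$ is at most $C\|F\|_\infty\,g(x)$ for almost every $x\in P$. Averaging shows that it is at most $C\|F\|_\infty\gamma_Q$ for every dyadic $Q\subset P$. Hence $c_P((2^{js}\Delta_jh/\gamma_j)_j)\lesssim\|F\|_\infty$.

**Step 2: an approximate right inverse.**

Put $g_j=S_{j-5}g$ and $\tilde g_j=S_{j-5}(1/g)$. Let $x\in P\in\mathcal D_j$ and $\mu=\langle g\rangle_P$, so that $\mu\approx\gamma_P$. Since $g\ge1$, we have $\mu\le g\,(1+|g-\mu|)$. Therefore
$$\Big|\frac\mu g-1\Big|=\frac{|g-\mu|}{g}\le\frac{|g-\mu|+|g-\mu|^2}{\mu}.$$
Lemma 4(b) now gives $|\mu\tilde g_j(x)-1|\lesssim1/\mu$. It also gives $|g_\ell(x)-\mu|\lesssim1$ for $|\ell-j|\le1$. Thus
$$|\tilde g_j|\lesssim\frac1{\gamma_j},\qquad|g_j\tilde g_j-1|\lesssim\frac1{\gamma_j},\qquad|g_\ell-g_j|\lesssim1\quad(|\ell-j|\le1).\tag{7}$$

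For $k\in Y$ define
$$H_j=\tilde g_j\Delta_jk,\qquad Z_j=(g_j\tilde g_j-1)\Delta_jk+\sum_{\ell\ge0,\ |\ell-j|\le1}(g_\ell-g_j)\Delta_\ell H_j.$$
The spectra of $g_j$ and $\tilde g_j$ lie in $\{|\xi|\le2^{j-4}\}$. So $H_j$ has spectrum in $\{\frac7{16}2^j\le|\xi|\le\frac{25}{16}2^j\}$, and $Z_j$ has spectrum in $\{\frac5{16}2^j\le|\xi|\le\frac{27}{16}2^j\}$. For $j=0$ the lower bounds are omitted. In particular, $\Delta_\ell H_j=0$ when $|\ell-j|>1$.

By (7) and regularity, $|H_j|+|Z_j|\lesssim\Delta_j^*k/\gamma_j$. Apply Lemma 2(ii) with $\omega=1$, and Lemma 1(c) with $\omega=1/\gamma$. The linear operators $Rk=\sum H_j$ and $Zk=\sum Z_j$ then satisfy
$$\|Rk\|_{F^s_{p,q}}+\|Zk\|_{F^s_{p,q}}\le C_1\|k\|_Y,\tag{8}$$
with $C_1\ge1$ independent of $K$. Since $\sum_{|\ell-j|\le1}\Delta_\ell H_j=H_j$, we have in $\mathcal S'$
$$\Pi(Rk,g)=\sum_j\sum_{|\ell-j|\le1}g_\ell\Delta_\ell H_j=\sum_j(\Delta_jk+Z_j)=k+Zk.\tag{9}$$
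The regrouping is justified because the three series with $\ell-j$ fixed converge, by Lemma 2(ii) with $\omega=1/\gamma$.

**Step 3: removing the error.**

Choose $K=2C_1$. Since $\gamma_j\ge K$, we have $\|k\|_Y\le K^{-1}\|k\|_{F^s_{p,q}}$. By (8), $Z$ has norm at most $1/2$ on $F^s_{p,q}$. Hence $I+Z$ is invertible on $F^s_{p,q}$ by the Neumann series.

Also $Zh\in F^s_{p,q}$, by (8) and Step 1. So
$$k=h-(I+Z)^{-1}Zh$$
belongs to $Y$ and satisfies $k+Zk=h$ and $\|k\|_Y\lesssim\|h\|_Y$.

Put $f=Rk$. By (9), $\Pi(f,g)=h$. By (8) and Step 1, $\|f\|_{F^s_{p,q}}\lesssim\|F\|_{L^p}$. Finally $\|g\|_{X_w}\lesssim1$. This proves (b). ∎

### 3.4. Proof of (c) and (d)

In §3.3 we have $\gamma_j\lesssim w_j$. So Step 1 gives $\|h\|_{F^{s,1/w}_{p,q}}\lesssim\|F\|_{L^p}$, which is the embedding in (c).

Fix $\chi\in\mathcal S$ with $\chi(0)=1$ and spectrum in $\{|\xi|\le1/16\}$. Put $e_j(x)=\exp(\frac78\mathrm i\,2^jx_1)$. We shall use the following fact:
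$$\text{on the ball }\big|\xi-(\tfrac782^j,0,\dots,0)\big|\le2^j/8,\quad\varphi_j=1\text{ and }\varphi_k=0\text{ for }k\ne j.\tag{10}$$

If $w$ is unbounded, choose $j_1<j_2<\cdots$ with $w_{j_\nu}\ge2^\nu$, and put $h=\sum_{\nu\ge1}\nu\,2^{-j_\nu s}e_{j_\nu}\chi$. By (10),
$$\|h\|_{F^{s,1/w}_{p,q}}\le\|(\nu2^{-\nu})\|_{\ell^q}\|\chi\|_{L^p}<\infty.$$
But $\mathcal G^sh=\infty$ wherever $\chi\ne0$, so $h\notin\mathcal R$. This proves (c).

For (d), write $G=\mathcal G^sh$ and let $P\in\mathcal D_0$. If $\Gamma\in\mathcal W_w$, Chebyshev's inequality gives $\Gamma_P^\downarrow(t)\le\log(e/t)$. So $G\le F\Gamma$ implies
$$G_P^\downarrow(t)\le F_P^\downarrow(t/2)\log(2e/t).$$
This bounds the right side of (d) by $C\|h\|_{\mathcal R}$.

Conversely, suppose the right side of (d) is finite. By Ryff's theorem [4, Chapter 2, §7], there is a measure-preserving $\theta_P:P\to(0,1)$ with $G=G_P^\downarrow\circ\theta_P$ a.e. on $P$. Put $\Gamma=\delta\log(e/\theta_P)$ on each $P\in\mathcal D_0$. For small $\delta=\delta(n)$ and $Q\in\mathcal D_j$, Jensen's inequality gives
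$$\langle e^\Gamma\rangle_Q\le\Big(2^{jn}\int_0^1(e/t)^{1/2}dt\Big)^{2\delta}\le e^{1+j}.$$
So $\Gamma\in\mathcal W_w$, and $\|G/\Gamma\|_{L^p}$ is $\delta^{-1}$ times the right side of (d). ∎

## 4. Proof of Theorem B

We have $\Delta_j^*f\le2^{-j(s+m)}\|f\|_{B^{s+m}_{\infty,\infty}}$ and $u_j\approx u_{j+c}$. By Lemmas 3 and 1, (1) therefore follows for every $\sigma\in\mathcal P^m$ from
$$\|(u_jS_jg)_{j\ge0}\|_{p,q}\lesssim\|g\|_{F^{0,v}_{p,r}}.\tag{11}$$
Write $\mathbf u_k=(u_j1_{j\ge k})_{j\ge0}$, so that $\|\mathbf u_k\|_{\ell^q}=U_k$.

### 4.1. A martingale inequality

Assume the condition in (i) or (ii). In case (ii), Khintchine's inequality shows that (Q) holds as well. From (Q) we obtain
$$U_\ell\|(a_k)_{k\le\ell}\|_{\ell^2}\lesssim\|va\|_{\ell^r},\qquad U_\ell\lesssim v_\ell,\qquad\|ua\|_{\ell^q}\lesssim\|va\|_{\ell^r}.\tag{12}$$

**Lemma 6.** *Let $M_j=\sum_{k=1}^jd_k$ be a real martingale for a filtration $(\mathcal F_j)$. Suppose $|d_k|\le a_k$, where $a_k$ is bounded and $\mathcal F_{k-1}$-measurable. Then for $0<p<\infty$,*
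$$\mathbb E\|(u_jM_j)\|_{\ell^q}^p\lesssim\mathbb E\|(v_ka_k)_{k\ge1}\|_{\ell^r}^p.$$

*Proof.* By monotone convergence we may assume $d_k=a_k=0$ for $k>J$. Put
$$\mathbf M_k=\sum_{i=1}^kd_i\mathbf u_i,\qquad\mathbf M^*=\max_k\|\mathbf M_k\|_{\ell^q},\qquad N_k=\|(v_ia_i)_{1\le i\le k}\|_{\ell^r},\qquad N=N_J.$$
Since $\mathbf M_J=(u_jM_j)_j$, it suffices to prove $\mathbb E(\mathbf M^*)^p\lesssim\mathbb EN^p$.

For every $t>0$, [10, Theorem 21.1] bounds $\mathbb E\max_k|M_k|^t$ by a constant times $\mathbb E(\sum_k\mathbb E[d_k^2|\mathcal F_{k-1}])^{t/2}+\mathbb E\max_k|d_k|^t$. Hence, for every interval $I$ of indices,
$$\mathbb E\max_{j\in I}\Big|\sum_{k\in I,\,k\le j}d_k\Big|^t\lesssim\mathbb E\|a\|_{\ell^2(I)}^t.\tag{13}$$

**Step 1: there is $t=t(q,r)>0$ such that $N\le1$ implies $\mathbb E(\mathbf M^*)^t\lesssim1$.**

*Case $q<\infty$.* We have $(\mathbf M^*)^q\le\sum_ju_j^q\max_{k\le j}|M_k|^q$. Apply (13) with $t=q$, and then (Q).

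*Case $q=\infty>r$.* Here $\mathbf M^*=\max_kU_k|M_k|$. The sets $I_i=\{1\le k\le J:2^{-i-1}<U_k\le2^{-i}\}$, $i\in\mathbb Z$, are consecutive intervals. Let $Y_i$ be the maximum in (13) for $I=I_i$, with $Y_i=0$ if $I_i$ is empty. For $k\in I_i$ we have $|M_k|\le\sum_{i'\le i}Y_{i'}$, so $\mathbf M^*\le2\sup_i2^{-i}Y_i$. By (13), and (12) applied to $a1_{I_i}$,
$$\mathbb E(\mathbf M^*)^r\lesssim\sum_i\mathbb E\big(2^{-i}\|a\|_{\ell^2(I_i)}\big)^r\lesssim\mathbb E\sum_i\|va\|_{\ell^r(I_i)}^r\le1.$$

*Case $q=r=\infty$.* Here $|v_kd_k|\le1$, and we use a standard convex comparison. On an enlarged space, choose signs $\varepsilon_1,\dots,\varepsilon_J$ that are conditionally independent given $\mathcal F_J$, with conditional means $v_kd_k$. For each nonempty set $A$ of indices,
$$\mathbb E\prod_{k\in A}\varepsilon_k=\mathbb E\prod_{k\in A}v_kd_k=0.$$
So the $\varepsilon_k$ are independent fair signs. The inequalities of Jensen and Lévy [17] give
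$$\mathbb E\mathbf M^*\le\mathbb E\max_{k\le J}\Big\|\sum_{i=1}^k\frac{\varepsilon_i}{v_i}\mathbf u_i\Big\|_{\ell^\infty}\le2\,\mathbb E\Big\|\sum_{i=1}^J\frac{\varepsilon_i}{v_i}\mathbf u_i\Big\|_{\ell^\infty}.$$
By Jensen's inequality again, the last expectation is at most the one in (ii).

**Step 2: a good-$\lambda$ inequality.**

Fix $\lambda,\delta>0$. Let $\mu=\min\{k:\|\mathbf M_k\|_{\ell^q}>\lambda\}$, with $\min\emptyset=\infty$. Multiply $d_k$ and $a_k$ by the predictable factor $1_{\{\mu<k,\ N_k\le\delta\lambda\}}$, and mark the resulting objects with tildes. Then $\widetilde N\le\delta\lambda$. Step 1, applied conditionally on each event $\{\mu=i\}$, gives
$$\mathbb P(\widetilde{\mathbf M}^*>\lambda)\lesssim\delta^t\,\mathbb P(\mathbf M^*>\lambda).$$

On $\{N\le\delta\lambda\}$ and for $k\ge\mu$, we have $\mathbf M_k=\mathbf M_{\mu-1}+d_\mu\mathbf u_\mu+\widetilde{\mathbf M}_k$. By (12), the middle term has quasi-norm at most $C\delta\lambda$, which is at most $\lambda$ for small $\delta$. With $\beta=3^{1/\min(1,q)}$, it follows that
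$$\mathbb P(\mathbf M^*>\beta\lambda,\ N\le\delta\lambda)\le C\delta^t\,\mathbb P(\mathbf M^*>\lambda).$$
Integration in $\lambda$ gives
$$\beta^{-p}\,\mathbb E(\mathbf M^*)^p\le\delta^{-p}\,\mathbb EN^p+C\delta^t\,\mathbb E(\mathbf M^*)^p.$$
Since $\mathbf M^*$ is bounded, the last term can be absorbed for small $\delta$. ∎

### 4.2. Sufficiency for $p<\infty$

Choose $\theta\in C_c^\infty(\{|x|<1\})$ with $\int\theta=0$ and $\hat\theta\ne0$ on $\{1/4\le|\xi|\le2\}$. The Laplacian of a nonnegative bump with small support will do. Let $\zeta\in C_c^\infty$ equal $1/\hat\theta$ on $\{1/2\le|\xi|\le3/2\}$. For $k\ge1$ put $\theta_k=2^{kn}\theta(2^k\cdot)$ and $G_k=\zeta(2^{-k}D)\Delta_kg$. Then
$$\Delta_kg=\theta_k*G_k,\qquad|G_k|\lesssim\Delta_k^*g.$$

For $\alpha\in\{0,1,2\}^n$ consider the nested partitions
$$\mathcal D_k^\alpha=\{\alpha+3\cdot2^{-k}(\nu+[0,1)^n):\nu\in\mathbb Z^n\}.$$
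Since $2^k$ is invertible modulo $3$, the concentric triple $3Q$ of each $Q\in\mathcal D_k$ belongs to exactly one $\mathcal D_k^\alpha$. Put
$$b_k^\alpha=\sum_{Q\in\mathcal D_k,\ 3Q\in\mathcal D_k^\alpha}\theta_k*(1_QG_k),\qquad B_j^\alpha=\sum_{k=1}^jb_k^\alpha.$$
Then $S_jg=\Delta_0g+\sum_\alpha B_j^\alpha$. Each $b_k^\alpha$ has mean zero on every cube of $\mathcal D_k^\alpha$, and $|\nabla b_k^\alpha|\lesssim2^k\Delta_k^*g$.

The term $\Delta_0g$ contributes $U_0\|\Delta_0g\|_{L^p}$ to (11), which is acceptable by (12). Fix $\alpha$ and let $B_j$ be the real or imaginary part of $B_j^\alpha$.

Let $E_j$ denote averaging over the cubes of $\mathcal D_j^\alpha$, and put $M_j=E_{j+1}B_j$. Since $E_jb_j^\alpha=0$, we have $E_jM_j=E_jB_j=M_{j-1}$. So $M_j$ is a martingale with $M_0=0$, for the filtration $\mathcal F_j$ generated by $\mathcal D^\alpha_{j+1}$.

On each $R\in\mathcal D_j^\alpha$ put $a_j=\sup_RB_j-\inf_RB_j$. This is $\mathcal F_{j-1}$-measurable, and
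$$|M_j-M_{j-1}|\le a_j,\qquad|B_j-M_j|\le a_j,\qquad a_j\lesssim\sum_{k\le j}2^{k-j}\Delta_k^*g.$$
Since $v$ is slow, the last bound gives $\|(v_ja_j)\|_{\ell^r}\lesssim\|(v_k\Delta_k^*g)\|_{\ell^r}$ pointwise.

Apply Lemma 6 to $M_j$ on each cube of $\mathcal D_0^\alpha$ and sum over these cubes. Estimate $B_j-M_j$ by the last inequality in (12). With Lemma 1(c), this gives
$$\|(u_jB_j)\|_{p,q}\lesssim\|(v_k\Delta_k^*g)\|_{p,r}\lesssim\|g\|_{F^{0,v}_{p,r}}.$$
This proves (11).

### 4.3. Sufficiency for $p=\infty$

Put $W_j=\sum_{k\le j}1/v_k$ and $V_j=(\sum_{k\le j}v_k^{-2})^{1/2}$. Condition $(H_1)$ says that $U_jW_j\lesssim1$.

Let $\|g\|_{F^{0,v}_{\infty,r}}=1$. By Lemma 1(b),(c), $\|\Delta_kg\|_\infty\lesssim1/v_k$. So $\|S_jg\|_\infty\lesssim W_j$, which proves (11) when $q=\infty$.

Let $q<\infty$. Since $\mathrm{bmo}=F^0_{\infty,2}$, we have $\|S_jg\|_{\mathrm{BMO}}\lesssim V_j$. For $P\in\mathcal D_\ell$, Lemma 4(b) gives
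$$|\langle S_jg\rangle_P|\lesssim\|S_jS_\ell g\|_\infty+V_j\lesssim W_\ell+V_j.$$
By John–Nirenberg,
$$\Big\langle\sum_{j\ge\ell}u_j^q|S_jg|^q\Big\rangle_P\lesssim U_\ell^qW_\ell^q+\sum_ju_j^qV_j^q.$$

It remains to bound the last sum. Since $v$ is moderate, $(1+k)/v_k\lesssim W_k\lesssim(1+k)^C$. So $1/v_k\lesssim W_k^{1-2\delta}$ for some $\delta\in(0,1/2)$. Thus $V_j\lesssim W_j^{1-\delta}\lesssim U_j^{\delta-1}$, and
$$\sum_ju_j^qV_j^q\lesssim\sum_j(U_j^q-U_{j+1}^q)(U_j^q)^{\delta-1}\le\int_0^{U_0^q}x^{\delta-1}dx<\infty.$$
This proves (11).

### 4.4. Necessity

Suppose (1) holds for $\Pi_m$ on Schwartz functions. By lifting we may take $m=0$. Let $\chi$ and $e_j$ be as in §3.4, and put $f=\sum_{j\le J}2^{-js}e_j\chi$. By (10), $\|f\|_{B^s_{\infty,\infty}}=\|\chi\|_\infty$, and
$$\Delta_j\Pi(f,g)=2^{-js}e_j\,\chi\,S_{j-5}g\qquad(j\le J).$$
Letting $J\to\infty$ gives
$$\|(u_j\,\chi\,S_{j-5}g)_j\|_{p,q}\lesssim\|g\|_{F^{0,v}_{p,r}}\qquad(g\in\mathcal S).\tag{14}$$

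**Case $p<\infty$.** For a finitely supported $a\ge0$, take $g=\chi\sum_k\varepsilon_ka_ke_k$. By (10), $\|g\|_{F^{0,v}_{p,r}}=\|\chi\|_{L^p}\|va\|_{\ell^r}$, and $S_jg=\chi\sum_{k\le j}\varepsilon_ka_ke_k$ for $j\ge0$. Since $u_{j+5}\approx u_j$, (14) gives
$$\int|\chi(x)|^{2p}\,\mathbb E\Big\|\sum_k\varepsilon_ka_ke_k(x)\mathbf u_k\Big\|_{\ell^q}^pdx\lesssim\|va\|_{\ell^r}^p.$$
In particular $\mathbf u_k\in\ell^q$, and for some $x$ the expectation is $O(\|va\|_{\ell^r}^p)$.

All finite moments of the quasi-norm of a Rademacher sum in a quasi-Banach space are comparable. This is Kahane's inequality, extended by Kalton [14].

If $q<\infty$, take the $q$-th moment and apply Khintchine's inequality in each coordinate. This gives (Q).

If $q=\infty$, take the first moment, and remove the unimodular factors $e_k(x)$ by the contraction principle [17]. We obtain
$$\mathbb E\sup_ju_j\Big|\sum_{k\le j}\varepsilon_ka_k\Big|\lesssim\|va\|_{\ell^r}.$$
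Khintchine's inequality again gives (Q). If also $r=\infty$, take $a_k=v_k^{-1}1_{k\le J}$ and let $J\to\infty$ to obtain (ii).

**Case $p=\infty$.** Put $\psi=e_0\chi$ and $g=\sum_{k\le\ell}v_k^{-1}\psi(2^k\cdot)$. By (10), $v_k\Delta_kg=\psi(2^k\cdot)$ for $k\le\ell$, and $\Delta_kg=0$ for $k>\ell$. For $r<\infty$ and $P\in\mathcal D$,
$$\sum_{k\ge j_P}\langle|\psi(2^k\cdot)|^r\rangle_P\le\sum_{k\ge j_P}2^{(j_P-k)n}\|\psi\|_{L^r}^r\lesssim1.$$
So $\|g\|_{F^{0,v}_{\infty,r}}\lesssim1$, and this is also clear for $r=\infty$.

Fix an integer $c'\ge5$ such that $\operatorname{Re}\psi\ge1/2$ on $[0,2^{-c'})^n$. On the cube $P=[0,2^{-\ell-c'})^n$ and for $j\ge\ell+c'$, we have
$$|\chi S_{j-5}g|=|\chi g|\ge W_\ell/4.$$
So (14) gives $U_{\ell+c'}W_\ell\lesssim1$. Since $u$ is moderate, $U_\ell\approx U_{\ell+c'}$, and $(H_1)$ follows.

### 4.5. The form of (Q) when $r\le q$

With $b_k=a_k^2$, (Q) is the weighted Hardy inequality
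$$\Big\|\Big(u_j^2\sum_{k\le j}b_k\Big)_j\Big\|_{\ell^{q/2}}\lesssim\|(v_k^2b_k)\|_{\ell^{r/2}}.$$

If $r\le2$, then $\|\cdot\|_{\ell^{q/2}}^{r/2}$ is subadditive, so it suffices to test on unit vectors. The resulting condition $U_k\lesssim v_k$ is $(H_\infty)$, because $U$ is nonincreasing.

If $2<r\le q<\infty$, the classical criterion for the discrete Hardy inequality [16] is
$$\sup_\ell\|(u_j^2)_{j\ge\ell}\|_{\ell^{q/2}}\,\|(v_k^{-2})_{k\le\ell}\|_{\ell^{(r/2)'}}<\infty.$$
This is $(H_\rho)$ with $1/\rho=1/2-1/r$. For $q=\infty$ the same criterion follows from Hölder's inequality and its converse. This completes the proof of Theorem B. ∎
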